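\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\beer}{beer}
\DeclareMathOperator{\sumdist}{sumdist}
\DeclareMathOperator{\vis}{vis}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Algorithms for the Mean Distance and the Beer Index\\ of Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean distance of a simple polygon is the expected length of the shortest path between two uniformly random points in it. Its Beer index is the probability that two such points see each other. For a polygon with $n$ vertices, the fastest known algorithms take $O(n^2)$ time for either quantity. We show that both can be computed deterministically, with relative error $\eps$, in $O(n\log^{10}(n/\eps))$ time on a real RAM. We also show that computing either of them exactly takes $\Omega(n^2)$ time, even if the elementary functions can be evaluated at unit cost. Thus the known quadratic closed forms are optimal, while any polylogarithmic number of digits can be obtained in near-linear time.
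\end{abstract}

\section{Introduction}

Two classical descriptors of a planar shape are defined by drawing two points from it, independently and uniformly at random. The \emph{mean distance} is the expected length of the shortest path that joins the points inside the shape. It has been studied since the nineteenth century, and it models the cost of an average trip in a region. The \emph{Beer index}~\cite{Beer} is the probability that the segment between the points stays inside the shape. It measures how close the shape is to being convex~\cite{Stern,Rote}, and for simple polygons it is closely tied to the area of the largest convex subset~\cite{Potatoes,BJVW}.

For simple polygons, the main extremal descriptors are well understood: the geodesic diameter and the geodesic center can be found in linear time~\cite{HS,Ahn}. For the two averages above, the best known bound is quadratic~\cite{AF}. The known algorithms produce a term for each pair of vertices that see each other, and there can be $\Theta(n^2)$ such pairs. To our knowledge, it has remained open whether quadratic time is necessary. We answer this question for both descriptors.

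\paragraph{Related work.}
Hsu~\cite{Hsu} computed the mean distance of a convex polygon in $O(n^3)$ time, and the mean geodesic $L_1$-distance of a simple polygon in $O(n^2)$ time. Rote~\cite{Rote} expressed the Beer index as a sum of $O(n^9)$ closed-form terms, and another algorithm was proposed by Buchin, Kostitsyna, L\"offler and Silveira~\cite{BKLS}. The current bounds are due to Abrahamsen and Fredslund-Hansen~\cite{AF}, who also discuss the history of both problems. In $O(n^2)$ time they obtain closed forms for the mean distance of a simple polygon and for the Beer index of a polygon that may have holes. For the $L_1$-metric they obtain the mean distance in linear time.

Rough estimates are easier to get. One can sample pairs of points, or average the $L_1$-algorithm over many rotations. The cost of these methods grows polynomially in $1/\eps$, that is, exponentially in the number of correct digits.

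The quadratic barrier has been overcome in a one-dimensional setting. Cabello, Garijo, Kalb, Klute, Parada and Silveira~\cite{CGKKPS}, building on~\cite{CK}, compute in near-linear time the mean distance between all points on the edges of a graph of bounded treewidth. They split the graph at a few \emph{portals}. A few comparisons determine the type of a pair of edges from opposite sides, and within one type the integral over the pair is a polynomial in numbers attached to the two edges separately. They then add up these polynomials over the canonical sets of a range searching structure, without visiting the pairs. Our algorithms are based on this idea.

\paragraph{Contributions.}
Our model is the real RAM with arithmetic operations, comparisons and square roots. The running times do not depend on the coordinates or on the aspect ratio of the polygon.

\begin{theorem}[Combining Theorems~\ref{thm:mean} and~\ref{thm:beer}]\label{thm:main}
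Let $P$ be a simple polygon with $n$ vertices and let $0<\eps<1$. The mean distance and the Beer index of $P$ can be computed deterministically, with relative error at most $\eps$, in $O(n\log^{10}(n/\eps))$ time.
\end{theorem}

For example, the error can be made smaller than any fixed power of $1/n$ in $O(n\log^{10}n)$ time. For the Beer index, the bound extends to polygons with a constant number of holes (Corollary~\ref{cor:holes}). Our second result shows that the error cannot be removed.

\begin{theorem}\label{thm:lower}
Consider a real RAM that also evaluates $\exp$, $\log$, $\sin$, $\cos$, $\arcsin$ and $\arctan$ exactly in unit time. On this machine, computing the exact mean distance of a simple polygon with $n$ vertices takes $\Omega(n^2)$ time in the worst case. The same holds for the Beer index.
\end{theorem}

Evaluating an elementary closed form is a computation of this kind. Hence no algorithm that returns closed forms can improve on the bounds of~\cite{AF}.

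Three obstacles arise when the method of~\cite{CGKKPS} is carried over to polygons. First, a portal is now a segment, so a distance across it is not a minimum of a few sums. We therefore integrate over chords instead of pairs of points. The contribution of a chord that crosses a portal is a polynomial in two quantities, one from each side. Each quantity is described by a subdivision of linear size in the space of lines, and we need an integral over the overlay of the two subdivisions.

Second, the overlay may have quadratically many vertices, and their coordinates are quotients. We group the pairs of cells by range searching and sum the quotients by fast polynomial arithmetic. This step follows Moroz and Aronov~\cite{MA}, who integrate the product of two piecewise linear functions in this way. We need a version for polynomials of growing degree. A similar grouping was used in~\cite{AAAS} to represent visibility graphs compactly.

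Third, the integrands have poles, and these account for the many logarithms in the exact answer. We cancel the poles by multiplying with polynomials that are very close to~$1$ on dyadic ranges, in the spirit of the fast multipole method~\cite{GR}. The number of dyadic ranges is unbounded, but we prove that $O(\log(n/\eps))$ of them per cell carry almost all of the integral.

For Theorem~\ref{thm:lower} we construct polygons for which quadratically many second derivatives of the answer are algebraically independent. The closest earlier result that we know is the quadratic lower bound of Shamos and Yuval~\cite{SY} for the exact mean Euclidean distance of a finite point set.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the decomposition by portals. Section~\ref{sec:overlay} shows how to integrate over an overlay. The mean distance is treated in Section~\ref{sec:mean}, the Beer index in Section~\ref{sec:beer}, and the lower bound in Section~\ref{sec:exact}. Section~\ref{sec:conclusion} lists some open questions.

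\section{Preliminaries}\label{sec:prelim}

We write $|X|$ for the area of a planar set $X$, and $[k]$ for $\{1,\dots,k\}$.

\subsection{Polygons and their descriptors}

Let $P$ be a simple polygon with $n$ vertices, regarded as a closed region. For $p,q\in P$, let $d(p,q)$ be the length of the shortest path from $p$ to $q$ in $P$. This path is polygonal and bends only at vertices of $P$. Set
\[
\sumdist(P)=\iint_{p,q\in P} d(p,q)\,dp\,dq,\qquad
\vis(P)=\iint_{p,q\in P}\mathbf{1}[pq\subseteq P]\,dp\,dq .
\]
The mean distance is $\mean(P)=\sumdist(P)/|P|^2$ and the Beer index is $\beer(P)=\vis(P)/|P|^2$. The area is computable in linear time, so we concentrate on $\sumdist(P)$ and $\vis(P)$.

In the algorithms we assume that no two vertices share an $x$-coordinate or a $y$-coordinate. To ensure this, sort the coordinates and let $\delta_{\min}$ and $\delta_{\max}$ be the smallest and largest positive differences between two $x$-coordinates or between two $y$-coordinates. Then rotate $P$ by the angle whose tangent is $\delta_{\min}/(2\delta_{\max})$. We write $y=m_ex+c_e$ for the line supporting an edge $e$.

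\subsection{Lines and chords}

A line is given by its direction $\theta\in[0,\pi)$ and its signed distance $r$ from the origin. We use the usual measure $d\theta\,dr$ on lines~\cite{Santalo}. The lines that meet a given finite set of points have measure zero, and we ignore them whenever convenient. A line that avoids the vertices meets $P$ in disjoint segments, called \emph{chords}. Each chord splits $P$ into two parts. For a set $X$ of chords, $\mu(X)$ is the integral over all lines of the number of chords of $X$ on the line.

A line or segment is \emph{flat} if its slope lies in $[-1,1]$. Exchanging the two coordinates makes all other lines flat. Our algorithms therefore handle only flat lines, and they are run twice, on $P$ and on its mirror image. We identify the flat line $y=mx+c$ with the point $(m,c)$. In these coordinates,
\[
d\theta\,dr=(1+m^2)^{-3/2}\,dm\,dc .
\]

A \emph{cell} is a set with nonempty interior of the form
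\[
\{(m,c)\mid m_0\le m\le m_1,\ \lambda^-(m)\le c\le\lambda^+(m)\},
\]
where $[m_0,m_1]\subseteq[-1,1]$ is its \emph{slope interval} and $\lambda^-\le\lambda^+$ are affine functions on this interval. A \emph{map} is a finite set of cells with pairwise disjoint interiors.

\subsection{Portals}

From each vertex of $P$, draw vertical segments upwards and downwards through the interior of $P$, where possible, until they reach the boundary. We call these segments \emph{portals}. They divide $P$ into $O(n)$ trapezoids, some of which are triangles, and a plane sweep finds them in $O(n\log n)$ time. Each vertical side of a trapezoid consists of at most two portals. Thus the trapezoids are the nodes, and the portals are the edges, of a tree of maximum degree at most four.

Such a tree with $t\ge2$ nodes has an edge with at least $(t-1)/4$ nodes on each side. We remove this portal and recurse in both subtrees, until all portals have been removed. Let $n_w$ be the number of nodes in the subtree from which the portal $w$ is removed. The recursion has logarithmic depth, so
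\begin{equation}\label{eq:size}
\sum_w n_w=O(n\log n).
\end{equation}

Consider a flat line that crosses $w$. Follow it from $w$ to the left until it meets an edge of $P$ or a portal removed before $w$. The segment obtained is its \emph{left arm} at $w$. The \emph{right arm} is defined symmetrically. The next lemma is essentially due to Chazelle and Guibas~\cite{CG}.

\begin{lemma}\label{lem:maps}
For each portal $w$ we can compute, in $O(n_w\log n)$ time, two maps $\LL_w$ and $\RR_w$ with $O(n_w)$ cells and the following properties. The union of each map is the set of flat lines that meet $w$. Each cell is labeled with an edge or a portal. For each line in the interior of a cell of $\LL_w$ (respectively $\RR_w$), the left (respectively right) arm ends on the label of the cell.
\end{lemma}

\begin{proof}
We construct $\LL_w$. The flat lines that meet $w$ form a parallelogram in the $(m,c)$-plane. Suppose that we know the convex polygon of those lines whose left arms enter a trapezoid $\Delta$ through a given portal on its right side. Passing above a fixed point is a linear condition on $(m,c)$. Hence at most three straight cuts split the polygon according to whether the line leaves $\Delta$ through its top, its bottom, or one of the portals on its left side.

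We discard the parts with empty interior. A part that reaches an edge, or a portal removed before $w$, receives its label. Any other part is passed on to the next trapezoid. Since the trapezoids form a tree, each is processed at most once, and we make $O(n_w)$ cuts. A cut increases the total number of vertices by at most four. It takes $O(\log n)$ time if the convex polygons are stored in balanced search trees. Finally, we divide each labeled polygon into cells by lines $m=\mathrm{const}$ through its vertices.
\end{proof}

\subsection{Fast polynomial arithmetic}

Two polynomials of degree at most $t$ can be multiplied in $O(t\log t)$ time, and such a polynomial can be evaluated at $t$ points in $O(t\log^2t)$ time~\cite[Chapters 8 and 10]{GG}. The required roots of unity have orders that are powers of two, so they can be computed with square roots. We use the following standard consequence.

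\begin{lemma}\label{lem:cauchy}
Let $C$ and $C'$ be index sets with $s$ elements in total, and let $k\ge1$ be an integer. Given reals $u_\sigma,x_\sigma$ for $\sigma\in C$ and $v_\tau,x_\tau$ for $\tau\in C'$, with $x_\sigma\ne x_\tau$ for all pairs, we can compute
$\sum_{\sigma\in C}\sum_{\tau\in C'}u_\sigma v_\tau/(x_\sigma-x_\tau)^k$
in $O(ks\log^2(ks))$ time.
\end{lemma}

\begin{proof}
Add the fractions $u_\sigma/(x_\sigma-X)^k$ along a balanced binary tree. This gives a numerator of degree at most $ks$ and the denominator $\prod_\sigma(x_\sigma-X)^k$. Evaluate both at all points $x_\tau$, and add the quotients with weights $v_\tau$.
\end{proof}

\section{Integrals over the overlay of two maps}\label{sec:overlay}

Two maps with $N$ cells may have $\Theta(N^2)$ intersecting pairs of cells. In this section we integrate over all the intersections without listing them.

\subsection{Polynomial integrands}

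The proof of the next lemma has the structure used in~\cite{CGKKPS}: it classifies pairs into types, groups pairs of equal type by range searching, and evaluates one formula per group. The range searching structure is the hereditary segment tree of~\cite{CEGS}. Its combination with multipoint evaluation is from~\cite{MA}.

\begin{lemma}\label{lem:overlay}
Let $\LL$ and $\RR$ be maps with $N$ cells in total, and let $D\ge2$. Suppose that each $T\in\LL$ carries a polynomial $f_T(m,c)$ and each $U\in\RR$ carries a polynomial $g_U(m,c)$, of degree at most $D$ in $m$ and at most $4$ in $c$. Then
\begin{equation}\label{eq:overlay}
\sum_{T\in\LL}\sum_{U\in\RR}\ \iint_{T\cap U}f_T\,g_U\,dm\,dc
\end{equation}
can be computed exactly in $O(ND^4\log^4(ND))$ time.
\end{lemma}

\begin{proof}
\emph{From cells to sides.}
Each cell has an upper and a lower \emph{side}. A side $\sigma$ is the graph of a function $\lambda_\sigma(m)=y_\sigma-x_\sigma m$ over the slope interval $I_\sigma$ of its cell. Set $f_\sigma=f_T$ if $\sigma$ is the upper side of $T\in\LL$, and $f_\sigma=-f_T$ if it is the lower side. Define $g_\tau$ for the sides $\tau$ of $\RR$ in the same way, and let
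\[
H_{\sigma\tau}(m,c)=\int_0^c f_\sigma(m,\gamma)\,g_\tau(m,\gamma)\,d\gamma .
\]
If a function of one variable has antiderivative $H$, its integral over $[a,b]\cap[a',b']$ equals
\[
H(\min\{b,b'\})-H(\min\{a,b'\})-H(\min\{b,a'\})+H(\min\{a,a'\}).
\]
Applying this for each $m$ shows that \eqref{eq:overlay} equals
\begin{equation}\label{eq:sides}
\sum_{\sigma}\sum_{\tau}\int_{I_\sigma\cap I_\tau}
H_{\sigma\tau}\bigl(m,\min\{\lambda_\sigma(m),\lambda_\tau(m)\}\bigr)\,dm ,
\end{equation}
where $\sigma$ ranges over the sides of $\LL$ and $\tau$ over those of $\RR$. Two sides of the same map never cross properly, because their cells would overlap near the crossing.

\emph{Grouping the pairs by type.}
Build a segment tree on the endpoints of all slope intervals, and let $J_v$ be the interval of node $v$. A side is \emph{long} at $v$ if its interval contains $J_v$ but not the interval of the parent of $v$. It is \emph{short} at $v$ if its interval has an endpoint in the interior of $J_v$. Each side is long or short at $O(\log N)$ nodes.

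Fix $\sigma$, $\tau$ and a value $m\in I_\sigma\cap I_\tau$ that is not one of the endpoints. On the path from the root to the leaf containing $m$, there is exactly one node where one of the two sides is long and the other is long or short. This is the first node where either side is long. Hence \eqref{eq:sides} splits into two subproblems for each node $v$, with the integrals restricted to $J_v$. The first pairs the long sides of $\LL$ with the long and short sides of $\RR$. The second pairs the long sides of $\RR$ with the short sides of $\LL$. We describe the first; the second is handled in the same way.

The long sides of $\LL$ span $J_v$ and do not cross, so we can sort them from bottom to top. Store the sorted list in a balanced binary tree, and call the set of leaves below a node a \emph{canonical set}. For a side $\tau$, let $[l_\tau,r_\tau]=I_\tau\cap J_v$. The \emph{type} of $(\sigma,\tau)$ is the pair of signs of $\lambda_\sigma-\lambda_\tau$ at $l_\tau$ and at $r_\tau$. Both signs are monotone along the sorted list. Therefore, for fixed $\tau$, the sides $\sigma$ of one type form a range of the list. We find this range by binary search and write it as a disjoint union of $O(\log N)$ canonical sets.

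For each canonical set $C$ and each type, let $C'$ be the set of sides $\tau$ that use $C$ for this type. The \emph{groups} $C\times C'$ partition the pairs of the subproblem. Over all subproblems, the sets $C$ and $C'$ have total size $O(N\log^2N)$, and they are found within the same time bound.

\emph{Evaluating a group.}
Define
\[
A_{\sigma\tau}(z)=\int_0^zH_{\sigma\tau}(m,\lambda_\sigma(m))\,dm,\qquad
B_{\sigma\tau}(z)=\int_0^zH_{\sigma\tau}(m,\lambda_\tau(m))\,dm .
\]
If the type has no positive sign, the pair contributes $A_{\sigma\tau}(r_\tau)-A_{\sigma\tau}(l_\tau)$. If it has no negative sign, the pair contributes $B_{\sigma\tau}(r_\tau)-B_{\sigma\tau}(l_\tau)$. For the type $(-,+)$, we have $x_\sigma\ne x_\tau$ and the contribution is
\[
A_{\sigma\tau}(\xi)-A_{\sigma\tau}(l_\tau)+B_{\sigma\tau}(r_\tau)-B_{\sigma\tau}(\xi),
\qquad\text{where }\ \xi=\frac{y_\sigma-y_\tau}{x_\sigma-x_\tau}.
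\]
For the type $(+,-)$, the roles of $A$ and $B$ are exchanged.

Expand $f_\sigma$ and $g_\tau$ into monomials. Their degrees in $c$ are constant, so each of $A_{\sigma\tau}(z)$ and $B_{\sigma\tau}(z)$ is a sum of $O(D^2)$ terms $u_\sigma v_\tau z^k$ with $1\le k\le2D+10$. The list of terms is the same for all pairs, $u_\sigma$ depends only on $\sigma$, and $v_\tau$ depends only on $\tau$.

For $z=l_\tau$ or $z=r_\tau$, the sum of one term over $C\times C'$ is a sum over $C$ times a sum over $C'$. For $z=\xi$, we expand $(y_\sigma-y_\tau)^k$ by the binomial theorem. This gives $O(D^3)$ sums in all, each of the form in Lemma~\ref{lem:cauchy} with $k=O(D)$. A group in which $C$ and $C'$ have $s$ elements in total thus takes $O(sD^4\log^2(ND))$ time. Summing over the groups proves the lemma.
\end{proof}

\subsection{Removing the poles}

Suppose now that each cell $T$ comes with a real number $\rho_T$, its \emph{pole}, that does not lie in the interior of its slope interval. A function on $T$ is \emph{admissible} if its product with $(m-\rho_T)^2$ is a polynomial of degree at most $4$ in each of $m$ and $c$.

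If all lines in the interior of a cell meet an edge $e$, then $m_e$ is a valid pole for that cell. Otherwise the cell would contain an interval of lines parallel to $e$, and these cannot all meet $e$. From now on, a cell labeled with an edge $e$ has pole $m_e$, and a cell labeled with a portal has the dummy pole $3$.

Fix an integer $K\ge2$. On a cell $T$, the quantity $t=|m-\rho_T|$ is an affine function of $m$. Let $[t_0,t_1]$ be its range. The \emph{gap} of $T$ is the part of $T$ where
\[
2^Kt_0<t<2^{-K}t_1 ,
\]
and $T^*$ denotes the rest of $T$. The gap may be empty. It is always empty for the pole $3$, since then $2\le t\le4$.

\begin{lemma}\label{lem:poles}
Let $\LL$ and $\RR$ be maps with $N$ cells in total. For $j\in[3]$, let $f_{T,j}$ and $g_{U,j}$ be admissible functions on the cells $T\in\LL$ and $U\in\RR$. Suppose that $F_{TU}=\sum_jf_{T,j}\,g_{U,j}$ is nonnegative almost everywhere on $T\cap U$. Let $\omega(m)$ be either $1$ or $(1+m^2)^{-3/2}$, and set
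\[
I=\sum_{T\in\LL}\sum_{U\in\RR}\ \iint_{T^*\cap U^*}F_{TU}\,\omega\,dm\,dc .
\]
In $O(NK^5\log^4(NK))$ time we can compute a number between $(1-5\cdot2^{-K})I$ and $I$.
\end{lemma}

\begin{proof}
Up to a set of measure zero, each $T^*$ splits into at most $2K$ cells, on each of which $\bar t/2\le t\le\bar t$ for some $\bar t>0$. On such a cell define
\[
\varphi(m)=1-(1-t/\bar t\,)^K .
\]
This is a polynomial of degree $K$ in $m$. It vanishes at $\rho_T$, and its values on the cell lie in $[1-2^{-K},1]$. Hence $\varphi^2f_{T,j}$ is a polynomial. We treat the cells of $\RR$ in the same way.

Next we replace $\omega$ by a polynomial $\tilde\omega$; if $\omega=1$ we keep it. With $z=(1-m^2)/2\in[0,\frac12]$ we have
\[
(1+m^2)^{-3/2}=2^{-3/2}(1-z)^{-3/2}=2^{-3/2}\sum_{i\ge0}\binom{i+1/2}{i}z^i .
\]
The series is at least $1$, and its $i$-th term lies between $0$ and $(i+1)2^{-i}$. Truncating it after $O(K)$ terms gives $\tilde\omega/\omega\in[1-2^{-K},1]$.

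For each $j$, apply Lemma~\ref{lem:overlay} to the refined maps, with the polynomials $\tilde\omega\varphi^2f_{T,j}$ and $\varphi^2g_{U,j}$, where each cell uses its own $\varphi$. There are $O(NK)$ cells and the degree in $m$ is $O(K)$, which gives the running time. The sum of the three results is the integral $I$ with its integrand multiplied pointwise by five factors from $[1-2^{-K},1]$. The claim follows because that integrand is nonnegative.
\end{proof}

\section{Mean distance in simple polygons}\label{sec:mean}

We first express $\sumdist(P)$ as an integral over chords, and then evaluate this integral one portal at a time.

\subsection{Characterization of the mean distance via chords}

For a chord $\chi$, let $\Pi(\chi)$ be the product of the areas of the two parts into which $\chi$ splits $P$. The following lemma is a continuous form of Wiener's formula for trees~\cite{Wiener}. It rests on Crofton's formula, which is known to extend to planar spaces of nonpositive curvature~\cite{CCN}. We give the short proof for polygons.

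\begin{lemma}\label{lem:crofton}
We have $\sumdist(P)=\int\Pi\,d\mu$. Moreover, if $\Theta\subseteq[0,\pi)$ has measure $\eta$, then the chords with direction in $\Theta$ contribute at most $\frac{\eta}{2}\sumdist(P)$ to this integral.
\end{lemma}

\begin{proof}
Fix $p,q\in P$. Let the segments of the shortest path from $p$ to $q$ have lengths $\ell_i$ and directions $\theta_i$. Consider a line that avoids $p$, $q$ and the vertices of $P$, and let $\chi$ be a chord on it.

The path meets $\chi$ at most once. Indeed, between two common points it would follow $\chi$, and then the line would contain a whole segment of the path, including its endpoints. At a common point the path crosses the line, and so it passes from one part of $P$ to the other. Thus $\chi$ separates $p$ from $q$ if and only if it meets the path. It follows that the number of separating chords on the line equals the number of segments of the path that the line meets.

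The lines of direction $\theta$ that meet the $i$-th segment form a strip of width $\ell_i|\sin(\theta-\theta_i)|$. Hence the separating chords with direction in $\Theta$ have measure
\[
\sum_i\ell_i\int_\Theta|\sin(\theta-\theta_i)|\,d\theta .
\]
This is at most $\eta\,d(p,q)$, and it equals $2d(p,q)$ when $\Theta=[0,\pi)$. Now integrate over $(p,q)$ and exchange the order of integration. The ordered pairs separated by a chord $\chi$ have measure $2\Pi(\chi)$, which gives both claims.
\end{proof}

\subsection{Integral across a portal}\label{sec:across}

We distribute the flat chords among \emph{instances}. Each instance consists of a left map and a right map whose cells are labeled with edges, together with a \emph{base point} $o\in\partial P$.

A chord that crosses some portal is assigned to the portal $w$ that is removed first among those it crosses. The chords assigned to $w$ correspond to the lines for which both arms at $w$ end on edges of $P$. The instance of $w$ consists of the cells of $\LL_w$ and $\RR_w$ that are labeled with edges. Its base point is the upper endpoint of $w$.

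Every other flat chord joins the bottom and the top of a single trapezoid. A line contains such a chord, with its left endpoint on the bottom, exactly when it passes below the lower left corner and above the upper right corner. The flat lines with this property form one cell or a set of measure zero. The case of a left endpoint on the top is symmetric. For each such cell we make an instance in which both maps consist of this cell alone. In the left map it is labeled with the edge $e$ that contains the left endpoint, and in the right map with the edge $f$ that contains the right endpoint. The base point is the last point of $f$ in counterclockwise order.

Up to measure zero, each flat chord now corresponds to exactly one instance and one line in some intersection $T\cap U$ of a left cell and a right cell of that instance.

\begin{lemma}\label{lem:area}
After $O(n)$ preprocessing, we can compute in constant time per cell admissible functions $f_{T,j}$ and $g_{U,j}$, for $j\in[3]$, such that $\Pi=\sum_jf_{T,j}\,g_{U,j}$ almost everywhere on $T\cap U$, for all left cells $T$ and right cells $U$ of the same instance.
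\end{lemma}

\begin{proof}
For $z\in\partial P$, let $\Gamma(z)$ be the integral of $y\,dx$ along the counterclockwise boundary walk from $o$ to $z$. Consider a cell $T$ with label $e$, in either map. A line $(m,c)$ in its interior meets $e$ at a point $z$ with abscissa
\[
x_z=-\frac{c-c_e}{m-m_e}.
\]
As the line varies in the interior of $T$, the point $z$ moves on $e$ and never equals $o$. Hence $\Gamma(z)=\gamma_T+m_ex_z^2/2+c_ex_z$ for a constant $\gamma_T$. We obtain $\gamma_T$ in constant time from the prefix sums of $\int y\,dx$ over the edges of $P$. Define
\[
\psi_T(m,c)=\Gamma(z)-\frac{m x_z^2}{2}-cx_z=\gamma_T+\frac{(c-c_e)^2}{2(m-m_e)} .
\]

Now take a chord in $T\cap U$, with left endpoint $z$ and right endpoint $z'$. Let $\alpha$ be the area of the part of $P$ that lies locally below the chord. This part is bounded by the chord and by the counterclockwise walk from $z$ to $z'$. The walk avoids $o$. For a trapezoid this is immediate from the choice of $o$. For a portal it holds because the piece of the portal above the chord lies in the other part of $P$. Green's formula therefore gives
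\[
\alpha=\Gamma(z)-\Gamma(z')+\int_{x_z}^{x_{z'}}(mx+c)\,dx=\psi_T-\psi_U .
\]
Consequently,
\[
\Pi=\alpha\,(|P|-\alpha)=\bigl(|P|\psi_T-\psi_T^2\bigr)\cdot1+1\cdot\bigl(-|P|\psi_U-\psi_U^2\bigr)+(2\psi_T)\cdot\psi_U ,
\]
and all six factors are admissible.
\end{proof}

\subsection{Global mean}

\begin{theorem}\label{thm:mean}
Given a simple polygon $P$ with $n$ vertices and $0<\eps<1$, we can compute a number between $(1-\eps)\mean(P)$ and $\mean(P)$ in $O(n\log^{10}(n/\eps))$ time.
\end{theorem}

\begin{proof}
We construct the instances of Section~\ref{sec:across}. By \eqref{eq:size} and Lemma~\ref{lem:maps}, this takes $O(n\log^2n)$ time, and they have $M=O(n\log n)$ cells in total. Let $K$ be the smallest integer with $2^K\ge(4M+10)/\eps$, so $K=O(\log(n/\eps))$. We apply Lemma~\ref{lem:poles} to each instance, with the functions of Lemma~\ref{lem:area} and $\omega=(1+m^2)^{-3/2}$, and add the results. The time is $O(MK^5\log^4(MK))=O(n\log^{10}(n/\eps))$.

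The sum is at most the integral of $\Pi$ over the flat chords, and it falls short for two reasons. The approximation in Lemma~\ref{lem:poles} loses at most $5\cdot2^{-K}\sumdist(P)$. In addition, the chords in the gaps are omitted.

If a cell has a nonempty gap, then $t_0<t_1/2$, and so $t_1<2(t_1-t_0)\le4$. The slopes in the gap thus form an interval of length less than $4\cdot2^{-K}$. Since $d\theta\le dm$, the directions of all omitted chords lie in a set of measure at most $4M2^{-K}$. By Lemma~\ref{lem:crofton}, these chords contribute at most $2M2^{-K}\sumdist(P)$.

The total loss is at most $(2M+5)2^{-K}\sumdist(P)\le\frac\eps2\sumdist(P)$. We repeat the computation with the coordinates exchanged, add the two results, and divide by $|P|^2$. Lemma~\ref{lem:crofton} completes the proof.
\end{proof}

\begin{remark}
The same bound holds for the sum of $d(u,v)$ over all pairs of vertices of $P$. In Lemma~\ref{lem:crofton}, replace the area of each part by its number of vertices. In Lemma~\ref{lem:area}, replace $|P|$ by $n$, and let $-\psi_T$ be the number of vertices on the walk from $o$ to $z$, which is constant on the cell.
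\end{remark}

\section{Beer index of simple polygons}\label{sec:beer}

We use the same maps, but the gaps need a different argument. In a thin polygon almost all visible pairs have nearly the same direction, so a small set of directions can no longer be neglected.

\subsection{Visible pairs across a portal}

Consider the ordered pairs $(p,q)$ for which the segment $pq$ is flat and contained in $P$. The pairs within one trapezoid form two convex polytopes in $\Real^4$, according to which point is on the left. Each has a constant number of facets, so we compute their volumes exactly in constant time.

Every other pair is assigned to the portal $w$ that is removed first among those crossed by $pq$. A pair is assigned to $w$ exactly when one point lies on the left arm at $w$ of the line through $p$ and $q$, and the other lies on the right arm. Let $a(m,c)$ and $b(m,c)$ be the horizontal extents of these two arms. For $p=(x,mx+c)$ and $q=(x',mx'+c)$ we have $dp\,dq=|x'-x|\,dx\,dx'\,dm\,dc$. Hence the pairs assigned to $w$ have measure
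\begin{equation}\label{eq:beer}
2\iint\Bigl(\int_0^a\!\!\int_0^b(u+v)\,dv\,du\Bigr)dm\,dc
=\sum_{T\in\LL_w}\sum_{U\in\RR_w}\ \iint_{T\cap U}(a^2b+ab^2)\,dm\,dc .
\end{equation}
Let $x_w$ be the abscissa of $w$. On a cell of $\LL_w$ labeled with an edge $e$, we have $a=x_w+(c-c_e)/(m-m_e)$. On a cell labeled with a portal, $a$ is constant. So $a$ and $a^2$ are admissible on $\LL_w$, and likewise $b$ and $b^2$ are admissible on $\RR_w$.

\subsection{The area swept by a gap}

\begin{lemma}\label{lem:gap}
Let $T$ be a cell of $\LL_w$. The left arms of the lines in the gap of $T$ are contained in a set of area at most $2^{10-K}|P|$. The same holds for the cells of $\RR_w$ and the right arms.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat left arms. We may assume that the gap is nonempty. Then $T$ is labeled with an edge $e$, and $t_1>4t_0$.

Translate the plane so that $w$ lies on the $y$-axis, and apply a vertical shear and translation that take $e$ to the $x$-axis. Reflect in the $x$-axis if necessary. These operations preserve areas, and afterwards the lines of $T$ have the form $y=tx+c$ with $t\in[t_0,t_1]$. The left arm of such a line joins $(-c/t,0)$ to $(0,c)$, so $c\ge0$.

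Let $c=\lambda(t)$ be the upper side of the transformed cell, and set $\lambda_0=\lambda(t_0)$ and $\lambda_1=\lambda(t_1)$. Since $P$ is closed, the segment from $(-\lambda(t)/t,0)$ to $(0,\lambda(t))$ lies in $P$ for every positive $t\in[t_0,t_1]$. In particular $\lambda(t)/t$ is bounded. So if $t_0=0$ then $\lambda_0=0$, and in this case all terms involving $\lambda_0$ below are read as zero.

We first bound $|P|$ from below. Write $\lambda(t)=y_0-tx_0$, so that the lines on the upper side are $y=t(x-x_0)+y_0$. Suppose that $\lambda(t)/t\ge\beta$ throughout an interval $[t',t'']$. For each $x\in[-\beta,0]$, the corresponding segments cover a vertical segment of length $(t''-t')|x-x_0|$ at abscissa $x$. Therefore
\[
|P|\ge(t''-t')\int_{-\beta}^0|x-x_0|\,dx\ge(t''-t')\,\beta^2/4 .
\]
The function $\lambda$ is affine and nonnegative, and $t_1>4t_0$. Hence $\lambda(t)\ge\lambda_1/3$ on $[t_1/2,t_1]$, and $\lambda(t)\ge2\lambda_0/3$ on $[t_0,2t_0]$. On these intervals we can take $\beta=\lambda_1/(3t_1)$ and $\beta=\lambda_0/(3t_0)$, respectively. This gives
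\begin{equation}\label{eq:swept}
\lambda_1^2/t_1\le72\,|P|\qquad\text{and}\qquad\lambda_0^2/t_0\le36\,|P| .
\end{equation}

We now cover the arms in the gap. On $[t_0,t_1]$ we have $\lambda(t)\le\lambda_0+\lambda_1t/t_1$. So the arms with $t\in[s,2s]$ lie in the box $[-Y/s,0]\times[0,Y]$, where $Y=\lambda_0+2\lambda_1s/t_1$. The area of this box is
\[
Y^2/s\le2\lambda_0^2/s+8\lambda_1^2s/t_1^2 .
\]
To cover the gap, it suffices to use the values $s=2^{-i}t_1$ with $i\ge K+1$ and $2s>2^Kt_0$. They sum to at most $2^{-K}t_1$. If $t_0>0$, their reciprocals sum to at most $4/(2^Kt_0)$. By \eqref{eq:swept}, the boxes have total area at most
\[
8\cdot2^{-K}\bigl(\lambda_0^2/t_0+\lambda_1^2/t_1\bigr)\le864\cdot2^{-K}|P| .\qedhere
\]
\end{proof}

\subsection{Global Beer index}

\begin{theorem}\label{thm:beer}
Given a simple polygon $P$ with $n$ vertices and $0<\eps<1$, we can compute a number between $(1-\eps)\beer(P)$ and $\beer(P)$ in $O(n\log^{10}(n/\eps))$ time.
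\end{theorem}

\begin{proof}
Let $M=O(n\log n)$ be the total number of cells in the maps $\LL_w$ and $\RR_w$. Let $K$ be the smallest integer with $2^K\ge(2^{12}Mn+10)/\eps$. For each portal, we apply Lemma~\ref{lem:poles} with $\omega=1$ to the integrand in \eqref{eq:beer}. We add the results and the contributions of the trapezoids. As before, this takes $O(n\log^{10}(n/\eps))$ time.

The sum is at most the measure of the flat visible pairs. The approximation in Lemma~\ref{lem:poles} loses at most $5\cdot2^{-K}\vis(P)$. Let $Z$ be the union of the $M$ sets given by Lemma~\ref{lem:gap}. Every pair that is omitted because of a gap has a point in $Z$. The omitted pairs thus have measure at most $2|Z||P|\le2^{11-K}M|P|^2$.

A triangulation of $P$ has fewer than $n$ triangles, and any two points of one triangle see each other. The Cauchy--Schwarz inequality then gives $\vis(P)\ge|P|^2/n$. So the total loss is at most $(2^{11}Mn+5)2^{-K}\vis(P)\le\frac\eps2\vis(P)$. We repeat the computation with the coordinates exchanged, add the two results, and divide by $|P|^2$.
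\end{proof}

\begin{corollary}\label{cor:holes}
The Beer index of a polygon with $n$ vertices and $h\ge1$ holes can be computed with relative error at most $\eps$ in $O(nh^3\log^{10}(n/\eps))$ time.
\end{corollary}

\begin{proof}
The graph of trapezoids and portals becomes a tree after $h$ suitable portals are removed. We remove these first, one at a time, and then continue as before. For each of these $h$ portals $w$, the construction in Lemma~\ref{lem:maps} processes a trapezoid $\Delta$ once for each sequence of portals by which an arm can reach it. We claim that there are $O(h^2)$ such sequences.

Suppose that two left arms reach $\Delta$ by different sequences. They first diverge at a vertex $v$, which lies above one arm and below the other. Join the arms by a vertical segment inside $\Delta$ and by a vertical segment just to the right of $v$. This gives a closed curve in the interior of $P$ with winding number $\pm1$ around $v$, and hence around the whole boundary component that contains $v$. That component is therefore the boundary of a hole. The second vertical segment can be taken arbitrarily close to $v$, so $v$ is the rightmost vertex of the hole.

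Thus the sequence is determined by the position of the line relative to $h$ fixed points, that is, by a face of an arrangement of $h$ lines in the $(m,c)$-plane. This proves the claim, and right arms are symmetric. We get $M=O(nh^3+n\log n)$ cells in total. A triangulation now has fewer than $2n$ triangles, so the proof of Theorem~\ref{thm:beer} applies with $K$ increased by one.
\end{proof}

\section{Exact computation}\label{sec:exact}

In this section we prove Theorem~\ref{thm:lower}. By a \emph{function call} we mean an evaluation of a square root or of one of the six functions in the theorem. The algorithm may use arbitrary real constants. We show that it must make quadratically many function calls.

\subsection{Two facts about analytic functions}

We write $\Real(z)$ for the field of rational functions in $z=(z_1,\dots,z_r)$. The first fact uses the differential fields of Liouville's theory of elementary functions; see~\cite{Rosenlicht}.

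\begin{lemma}\label{lem:field}
Suppose that an algorithm computes $\Phi(z)$ for all $z$ in a nonempty open subset of $\Real^r$, in a bounded number of steps and with at most $q$ function calls. Then $\Phi$ is analytic on some open ball in this subset. Moreover, there is a field of meromorphic functions on that ball that contains $\Real(z)$ and $\Phi$, is closed under partial derivatives, and has transcendence degree at most $q$ over $\Real(z)$.
\end{lemma}

\begin{proof}
We follow the computation and maintain a ball on which all inputs have executed the same instructions and all computed values are analytic. At a comparison, the two values either agree identically or satisfy a fixed strict inequality on a smaller ball. At a function call, a constant argument gives a constant result. A nonconstant argument avoids, on a smaller ball, the finitely many points of the domain where the called function is not analytic. After finitely many steps we obtain the required ball.

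Let $E$ be the field generated over $\Real(z)$ by the results of the function calls. It contains all computed values. Let $\overline E$ be the field of those meromorphic functions on the ball that are algebraic over $E$. Its transcendence degree over $\Real(z)$ is at most $q$.

If $v=\phi(u)$ is the result of a call with nonconstant argument, then $\phi'(u)^2$ is a rational function of $u$ and $v$, for each of the allowed functions $\phi$. Thus $\phi'(u)\in\overline E$. By the chain rule and induction, the partial derivatives of all computed values lie in $\overline E$. Hence so do those of all elements of $E$. Differentiating the minimal polynomial over $E$ extends this to all elements of $\overline E$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $L_1,\dots,L_N$ be analytic on a connected open set $\Omega\subseteq\Real^r$. Suppose that for each $\nu\in[N]$ there are an open ball $B$ and a nonconstant affine function $\lambda$, vanishing at the center of $B$, such that $B^+=B\cap\{\lambda>0\}$ lies in $\Omega$ and the following hold on $B^+$:
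\begin{itemize}
\item each $L_{\nu'}$ with $\nu'\ne\nu$ agrees with a function that is analytic on $B$;
\item $L_\nu=A+C\log\lambda$, where $A$ and $C$ are analytic on $B$ and $C\not\equiv0$.
\end{itemize}
Then the restrictions of $L_1,\dots,L_N$ to any open ball in $\Omega$ are algebraically independent over $\Real(z)$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero polynomial $F(z,Y_1,\dots,Y_N)$ such that $F(z,L_1,\dots,L_N)$ vanishes on a ball, and hence on $\Omega$. Choose $F$ of minimum total degree in the variables $Y$. It has degree $g\ge1$ in some $Y_\nu$. By minimality, the coefficient of $Y_\nu^g$ does not vanish identically when the functions $L_{\nu'}$ are substituted. On the set $B^+$ for $\nu$, the relation therefore becomes
\[
\sum_{i=0}^gG_i\,(\log\lambda)^i=0,
\]
where the $G_i$ are analytic on $B$ and $G_g\not\equiv0$.

Divide by the largest power of $\lambda$ that divides every $G_i$. Then there is a point $z_0\in B$ with $\lambda(z_0)=0$ at which some $G_i$ is nonzero. Approach $z_0$ along a segment in $B^+$. Since $G_i=G_i(z_0)+O(\lambda)$ and $\lambda(\log\lambda)^i\to0$, we get $\sum_iG_i(z_0)(\log\lambda)^i\to0$. This is impossible for a nonzero polynomial in $\log\lambda$, because $\log\lambda\to-\infty$.
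\end{proof}

\subsection{A staircase with pockets}

Let $k\ge1$, and fix the constant $t_0=2k+1$. Our polygons have $5k$ parameters $a_i,b_i,s_i,x_j,t_j$, for $i,j\in[k]$. Each ranges over the open interval of radius $1/10$ around the value
\[
a_i\approx2k,\qquad b_i\approx1,\qquad s_i\approx2i,\qquad x_j\approx k+1-j,\qquad t_j\approx t_0+j .
\]
The polygon $P$ is the union of the \emph{room} $R_0$, the \emph{steps} $R_j$ and the \emph{pockets} $Q_i$, where
\[
R_0=[0,k+1]\times[0,t_0],\qquad R_j=[0,x_j]\times[t_{j-1},t_j],\qquad Q_i=[-a_i,0]\times[s_i-b_i,s_i].
\]
The steps form a staircase on top of the room, and the pockets are attached to its left wall. The polygon is simple and has $6k+4$ vertices. For other values of $n$, we subdivide its bottom edge.

A shortest path between two points in the room and the steps does not enter a pocket. A shortest path between two points in the room and the pockets does not enter a step. Thus the contribution of the first kind of pairs depends only on the parameters $x,t$, and that of the second kind only on $a,b,s$.

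It remains to consider a point $p\in Q_i$ and a point $q=(x,y)\in R_j$ with $j\ge1$ and $x>0$. The rectangle with opposite corners $(0,0)$ and $q$ lies in $P$, so $q$ sees the whole right side of $Q_i$. Let $u_i=(0,s_i)$ be the top of this side. Then $p$ sees $q$ exactly when $p$ lies on or below the line through $q$ and $u_i$. Otherwise, the shortest path from $p$ to $q$ bends only at $u_i$.

The part of $Q_i$ visible from $q$ is a right triangle of height $b_i$ and width $b_ix/(y-s_i)$. It does not reach the left side of the pocket, because its width is at most $1.1(k+0.1)/0.9<2k-0.1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The coordinates and the area of $P$ are polynomials in the parameters. An algorithm for $\beer(P)$ or $\mean(P)$ therefore computes $\vis(P)$ or $\sumdist(P)$ from the parameters without further function calls. We may assume that its worst-case time is finite. Let $\overline E$ be the field given by Lemma~\ref{lem:field}. It suffices to find $k^2$ elements of $\overline E$ that are algebraically independent over the rational functions of the parameters.

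We take mixed second derivatives with respect to $x_j$ and one parameter of $Q_i$. By the discussion above, only the contributions of $Q_i\times R_j$ and $R_j\times Q_i$ depend on both. All other contributions cancel in the mixed second difference, and hence in the derivative.

\emph{The Beer index.}
The visible pairs in $Q_i\times R_j$ have measure
\[
\iint_{R_j}\frac{b_i^2\,x}{2(y-s_i)}\,dx\,dy=\frac{b_i^2x_j^2}{4}\log\frac{t_j-s_i}{t_{j-1}-s_i}.
\]
Therefore
\[
\frac{\partial^2\vis(P)}{\partial b_i\,\partial x_j}=2b_ix_j\log\frac{t_j-s_i}{t_{j-1}-s_i}.
\]
Dividing by $2b_ix_j$ and summing over the first $j$ steps shows that $\overline E$ contains
\[
L_{ij}=\log(t_j-s_i)-\log(t_0-s_i)\qquad\text{for all }i,j\in[k].
\]
These formulas define analytic functions on the convex set $\Omega$ where $s_i<t_j$ for all $i\in[k]$ and $0\le j\le k$. The points of $\Omega$ need not describe polygons. For the pair $(i,j)$, take $\lambda=t_j-s_i$ and a small ball around a point with $s_i=t_j=0$, with $s_{i'}=-1$ for $i'\ne i$, and with $t_{j'}=1$ for $j'\in[k]\setminus\{j\}$. The hypotheses of Lemma~\ref{lem:indep} hold with $C=1$, so the $L_{ij}$ are algebraically independent.

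\emph{The mean distance.}
For $p\in Q_i$ and $q\in R_j$, the value $d(p,q)$ does not depend on $a_i$ or $x_j$. Differentiating with respect to these two parameters thus leaves the integral of $d(p,q)$ over the left side of $Q_i$ and the right side of $R_j$. All these paths bend at $u_i$. Hence $\overline E$ contains
\[
L_{ij}=\frac12\,\frac{\partial^2\sumdist(P)}{\partial a_i\,\partial x_j}
=(t_j-t_{j-1})\int_0^{b_i}\!\sqrt{a_i^2+y^2}\,dy+b_i\int_{t_{j-1}-s_i}^{t_j-s_i}\!\sqrt{x_j^2+y^2}\,dy .
\]
The right side is analytic on the convex set $\Omega$ where all $a_i$ and all $x_j$ are positive. For the pair $(i,j)$, take $\lambda=x_j$ and a small ball around the following point. We set $x_j=0$ and all other parameters $a,b,x$ to $1$. We set $t_{j'}=t_0+j'$ for all $j'$, $s_i=t_j-\frac12$, and $s_{i'}=0$ for $i'\ne i$.

If $j'\ne j$, then $L_{i'j'}$ is analytic on the ball because $x_{j'}$ is close to $1$. If $i'\ne i$, then $L_{i'j}$ is analytic on the ball because its second interval of integration stays away from $0$. In $L_{ij}$, that interval is close to $[-\frac12,\frac12]$. We split it at $0$ and use that, for $x,v>0$,
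\[
\int_0^v\sqrt{x^2+y^2}\,dy=\tfrac12\Bigl(v\sqrt{x^2+v^2}+x^2\log\bigl(v+\sqrt{x^2+v^2}\bigr)-x^2\log x\Bigr).
\]
This gives $L_{ij}=A-b_ix_j^2\log x_j$, where $A$ is analytic on the ball. By Lemma~\ref{lem:indep}, the $L_{ij}$ are again algebraically independent.

In both cases, the algorithm makes at least $k^2=\Omega(n^2)$ function calls on some input.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Exact values of the mean distance and the Beer index of a simple polygon require quadratic time, but both can be evaluated to high precision in near-linear time. We have not tried to reduce the number of logarithmic factors. Our bounds count operations on real numbers, and we have not analyzed the bit complexity of the polynomial arithmetic in Lemma~\ref{lem:overlay}.

The main remaining questions concern polygons with holes. Corollary~\ref{cor:holes} improves on the quadratic bound only for fewer than roughly $n^{1/3}$ holes, and one may hope for a running time close to $O(nh)$. For the mean distance, a chord need not separate a polygon with holes, so Lemma~\ref{lem:crofton} no longer applies and a different starting point is needed.

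\end{document}
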